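\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\bi}{\overline{\imath}}
\newcommand{\bj}{\overline{\jmath}}
\newcommand{\oo}[2]{\mathopen{]}#1,#2\mathclose{[}}
\newcommand{\oc}[2]{\mathopen{]}#1,#2]}
\newcommand{\co}[2]{[#1,#2\mathclose{[}}
\newcommand{\QBG}{\mathrm{QBG}(W)}

\begin{document}
\title{A Short Proof of the Bijection between Two Models for Affine Crystals of Types $B$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lenart and Schultze gave algorithms that invert the filling map from the quantum alcove model to the tableau model in types $B$ and $D$. We give a short proof of their theorem, which treats the two types together and also covers spin columns.
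\end{abstract}

\section{Introduction}
A tensor product of single-column \emph{Kirillov-Reshetikhin (KR) crystals} of classical type has two combinatorial descriptions. In the \emph{tableau model}, its vertices are sequences of Kashiwara-Nakashima columns \cite{KN}. In the \emph{quantum alcove model} \cite{LL,LNSSS2}, they are paths in the quantum Bruhat graph. The \emph{filling map} records a few columns along such a path, and the problem is to recover the path from them.

Lenart \cite{Len} solved this problem in types $A$ and $C$ with a reordering algorithm and a greedy algorithm. His proof has two halves. One derives conditions on adjacent columns from a path, and the other builds a path, edge by edge, from columns satisfying these conditions. Both algorithms fail in types $B$ and $D$. Lenart and Schultze \cite{LS} repaired them by introducing \emph{blocked off} columns, and stated that the modified algorithms invert the filling map. The full version of their work, joint with Briggs, is \cite{BLS}.

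Here we reprove this theorem \cite[Theorems 4.8 and 4.10]{LS}, with three simplifications.
\begin{enumerate}
\item No path is constructed. Its existence follows in a few lines from the shellability of the quantum Bruhat graph \cite{BFP}. We only show that the algorithms retrace a given path, so we never have to check that they produce edges or reach their target.
\item Only type $D$ is analyzed, since a path of type $B_n$ unfolds to one of type $D_{n+1}$. Moreover, the two kinds of blocking in \cite{LS} become a single sign condition on an arc of a circle.
\item The image of the filling map is found by counting how often the entries of a column pass each point of this circle.
\end{enumerate}
Besides shellability, which holds for every Weyl group, we quote only Lecouvey's splitting criterion \cite{Lec}, which is needed to state the theorem. No result of \cite{Bri,BLS,Len,LS} is assumed, and neither is the fact that the two models have the same cardinality. As in \cite{LS}, the statement concerns the underlying sets, and we do not discuss crystal operators.

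Several of the ideas have precedents. Shellability is used in \cite{LNSSS1,LNSSS2} to pass from quantum Lakshmibai-Seshadri paths to the quantum alcove model, and our existence argument is an instance of that method. Following entries around a circle comes from \cite{Len}, and the folding of $D_{n+1}$ to $B_n$ is classical. Extended columns are due to Briggs \cite{Bri}. For a single tensor factor, Ishii \cite{Ish} matched them with quantum Lakshmibai-Seshadri paths by means of Maya diagrams, and Section~\ref{sec:image} is close in content to his result.

\section{Background}
\subsection{Root systems}
Let $\Phi\subset\mathbb{R}^n$ be the root system of type $B_n$ or $D_n$, with positive roots $\Phi^+$, their half sum $\rho$, Weyl group $W$, and length function $\ell$. Put $[n]:=\{1,\ldots,n\}$ and
$$[\ov n]:=\{1<\cdots<n<\ov n<\cdots<\ov 1\},$$
where $\bi$ stands for $-i$, and let $\varepsilon_{\bi}:=-\varepsilon_i$. The group $W$ consists of the signed permutations of $[\ov n]$, with an even number of sign changes in type $D_n$. We call the arguments of a signed permutation \emph{positions} and its values \emph{letters}. We write $w[j]:=\{w(1),\ldots,w(j)\}$, and $\pm S:=S\cup\ov S$ for a set $S$ of letters.

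For $i\in[n]$ and $i<m\ne\bi$, the symbol $(i,m)$ denotes both the positive root $\varepsilon_i-\varepsilon_m$ and its reflection. Multiplying by it on the right exchanges the letters in positions $i,m$, and also those in positions $\bi,\ov m$. In type $B_n$, the symbol $(i,\bi)$ denotes $\varepsilon_i$ and its reflection.

Place the letters clockwise on a circle, in the above order. The clockwise arc from $a$ to $c$ is written $[a,c]$, and a reversed bracket omits an endpoint. Thus $[a,a]=\{a\}$ and $\oc aa=\co aa=\emptyset$. The bar reverses the circle, so it takes $\oc ac$ to $\co{\ov c}{\ov a}$. We will often use the arcs
$$Z_b:=[\ov b,b]=\begin{cases}\{x:|x|\le b\}&\text{if $b$ is unbarred,}\\ \{x:|x|\ge|b|\}&\text{if $b$ is barred,}\end{cases}$$
which are stable under the bar.

The \emph{quantum Bruhat graph} $\QBG$ has an edge $w\xrightarrow{\alpha}ws_\alpha$, for $\alpha\in\Phi^+$, whenever $\ell(ws_\alpha)-\ell(w)$ equals $1$ or $1-2\langle\rho,\alpha^\vee\rangle$. A \emph{reflection order} lists $\Phi^+$ in the order in which the root hyperplanes are crossed by a shortest gallery from the dominant chamber to its opposite.

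\begin{theorem}[Shellability, {\cite[Theorem 6.4]{BFP}}]\label{shell}
Fix a reflection order. For all $u,z\in W$, there is a unique path from $u$ to $z$ in $\QBG$ with increasing labels.
\end{theorem}

The next criterion is a form of those in \cite{Len,Bri,BLS}. We include a proof.

\begin{proposition}\label{edges}
Let $w\in W$, $a=w(i)$ and $c=w(m)$.
\begin{enumerate}
\item For $m\ne\bi$, there is an edge $w\to w(i,m)$ if and only if
\begin{equation}\tag{E}
w(p)\notin\oo ac\quad\text{whenever $i<p<m$ and $p\ne\bi,\ov m$.}
\end{equation}
In type $B_n$, we insert here a position and a letter $0$ between $n$ and $\ov n$, with $w(0)=0$.
\item In type $B_n$, there is an edge $w\to w(i,\bi)$ if and only if either $i=n$, or $a$ is unbarred and $|w(p)|<a$ for $i<p\le n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\alpha=(i,m)$ and $N=\{\beta\in\Phi^+:s_\alpha\beta<0\}$. Let $\chi(\beta)$ be $1$ if $w\beta<0$, and $0$ otherwise. Then $\ell(ws_\alpha)-\ell(w)=\sum_{\beta\in N}(1-2\chi(\beta))$ and $2\langle\rho,\alpha^\vee\rangle=\sum_{\beta\in N}\langle\beta,\alpha^\vee\rangle$. There is an edge exactly when $\ell(ws_\alpha)-\ell(w)+2\chi(\alpha)\langle\rho,\alpha^\vee\rangle=1$. If we divide $N\setminus\{\alpha\}$ into pairs $\beta$, $\beta'=-s_\alpha\beta$, this becomes
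$$\sum_{\{\beta,\beta'\}}\bigl(1+\chi(\alpha)\langle\beta,\alpha^\vee\rangle-\chi(\beta)-\chi(\beta')\bigr)=0.$$
In (1), the pairs are $\varepsilon_i-\varepsilon_p$, $\varepsilon_p-\varepsilon_m$, with $p$ as in (E) and $\varepsilon_0=0$. The summand is $1$ if $w(p)\in\oo ac$, and $0$ otherwise. In (2), the pairs are $\varepsilon_i\pm\varepsilon_p$ with $i<p\le n$. The summand is $0$ if $a$ is unbarred and $|w(p)|<a$, and positive otherwise.
\end{proof}

\subsection{Kirillov-Reshetikhin crystals}\label{sec:KR}
A \emph{column of type $B_n$} is an increasing word in $1<\cdots<n<0<\ov n<\cdots<\ov1$ in which only $0$ may repeat. A \emph{column of type $D_n$} is a strictly increasing word in $[\ov n]$, except that $n$ and $\ov n$ may alternate. Replacing each factor $\ov n\,n$ by $00$ identifies the columns of type $D_n$ with the columns of type $B_n$ having an even number of zeros. A column of height less than $n$ is a \emph{Kashiwara-Nakashima (KN) column} if $p+q\le z$ whenever $z\in[n]$ is its $p$-th entry from the top and $\ov z$, lying below $z$, is its $q$-th entry from the bottom.

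For $k<n$, we follow \cite{LS} and let $B^{k,1}$ be the set of KN columns of heights $k,k-2,k-4,\ldots$, the empty column being allowed. It indexes the corresponding KR crystal, except for $k=n-1$ in type $D_n$, where it belongs to the weight $\omega_{n-1}+\omega_n$. The spin nodes are treated in Section~\ref{sec:spin}.

\begin{definition}[``split'', \cite{Lec}]\label{split}
Let $C$ be a column, viewed as one of type $B_n$. Let $z_1\ge\cdots\ge z_s$ list its zeros, followed by the $z\in[n]$ with $z,\ov z\in C$. For $i=1,\ldots,s$, let $t_i\in[n]$ be the largest letter with $t_i,\ov{t_i}\notin C$ that is smaller than $z_i$ and than $t_1,\ldots,t_{i-1}$. If all the $t_i$ exist, then $C$ \emph{can be split}. In this case $lC$ is obtained from $C$ by replacing each $z_i$ with $t_i$, and $rC$ by replacing each $\ov{z_i}$ with $\ov{t_i}$ (where $\ov0=0$).
\end{definition}

By \cite[Section 3.1]{Lec}, a column is a KN column if and only if it can be split. We regard $lC$ and $rC$ as sets, or equivalently as sorted columns.

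\begin{definition}[``extend'', \cite{Bri}]
Let $C\in B^{k,1}$ have height $k-e$, and let $i_1<\cdots<i_e$ be the $e$ smallest elements of $[n]\setminus\pm lC$. The \emph{extended split column} of $C$ is the pair
$$\bigl(lC\cup\{\ov{i_1},\ldots,\ov{i_e}\},\ rC\cup\{i_1,\ldots,i_e\}\bigr).$$
\end{definition}

\subsection{The quantum alcove model}\label{sec:alcove}
For $1\le k\le n$, put $\Gamma^l(k):=\Gamma^{kk}\cdots\Gamma^{k1}$ and $\Gamma^r(k):=\Gamma^k\cdots\Gamma^1$, where
\begin{align*}
\Gamma^{ki}:=\bigl(&(i,k+1),\ldots,(i,n),\ (i,\bi),\ (i,\ov n),\ldots,(i,\ov{k+1}),\\
&(i,\ov{i-1}),\ldots,(i,\ov1)\bigr),\\
\Gamma^i:=\bigl(&(i,\bi),\ (i,\ov{i-1}),\ldots,(i,\ov1)\bigr).
\end{align*}
In type $D_n$, the roots $(i,\bi)$ are omitted. Note that $\Gamma^r(k)$ is a subsequence of $\Gamma^l(k)$.

To see where these sequences come from, take a point with $\frac14>x_1>\cdots>x_n>0$, and lower $x_k,\ldots,x_1$ by $\frac12$, one after the other. The hyperplanes $\langle x,\alpha^\vee\rangle\in\mathbb{Z}$ that are crossed all contain the origin, and their roots form $\Gamma^l(k)$. Lowering the same coordinates a second time gives $\Gamma^r(k)$. So $\Gamma^l(k)\Gamma^r(k)$ is an $(\varepsilon_1+\cdots+\varepsilon_k)$-chain in the sense of \cite{LL}, and $\Gamma^l(n)$ is an $\omega_n$-chain. It also follows that \emph{$\Gamma^l(k)$ is an initial segment of a reflection order}. The remaining positive roots are those orthogonal to $\varepsilon_1+\cdots+\varepsilon_k$.

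Fix a partition $\lambda$ with column heights $n>\lambda'_1\ge\lambda'_2\ge\cdots$. Let $B^{\lambda'}:=B^{\lambda'_1,1}\otimes B^{\lambda'_2,1}\otimes\cdots$, and consider the $\lambda$-chain
$$\Gamma=\Gamma_1\cdots\Gamma_{2\lambda_1}:=\Gamma^l(\lambda'_1)\,\Gamma^r(\lambda'_1)\,\Gamma^l(\lambda'_2)\,\Gamma^r(\lambda'_2)\cdots.$$
A set of places in $\Gamma$ is \emph{admissible} if the roots in these places label a path in $\QBG$ starting at the identity. The quantum alcove model $\mathcal{A}(\lambda)$ consists of the admissible sets.

\section{The bijection in types $B_n$ and $D_n$}
\subsection{The filling map}
Given $J\in\mathcal{A}(\lambda)$, let $\pi_t$ be the vertex reached by its path at the end of $\Gamma_t$, and let $k_t:=\lambda'_{\lceil t/2\rceil}$. Then $\mathit{fill}(J)$ is the sequence of columns $(\pi_t(1),\ldots,\pi_t(k_t))$ for $1\le t\le2\lambda_1$. The sorted filling $\mathit{sfill}(J)$ is the sequence of sets $\pi_t[k_t]$.

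\subsection{The inverse map}
\begin{definition}[\cite{LS}]\label{blocked}
Sequences of letters $(l_1,l_2,\ldots)$ and $(r_1,r_2,\ldots)$ are \emph{blocked off at $i$} if the following hold for $b=r_i$:
\begin{enumerate}
\item $l_i\in Z_b\setminus\{b\}$, and in type $B_n$ the letter $b$ is unbarred;
\item $Z_b\subseteq\pm\{l_1,\ldots,l_i\}$ and $Z_b\subseteq\pm\{r_1,\ldots,r_i\}$;
\item the number of $j\le i$ such that $l_j$ has the sign of $\ov b$ and $r_j$ has the sign of $b$ is odd.
\end{enumerate}
\end{definition}

For unbarred $b$ this is \cite[Definition 4.2]{LS}, whose requirement $b<n$ follows from (2) when $i<n$. For barred $b$ it is the additional type $D_n$ condition of \cite[Definition 4.9]{LS}.

\begin{algorithm}[Reorder]\label{ord}
The input is a sequence $C=(l_1,l_2,\ldots)$ and a set $R$ of $k$ letters. For $j=1,\ldots,k-1$, go clockwise from $l_j$ (inclusive), and let $r_j$ be the first letter $b\in R\setminus\{r_1,\ldots,r_{j-1}\}$ such that $C$ and $(r_1,\ldots,r_{j-1},b)$ are not blocked off at $j$. Let $r_k$ be the remaining letter of $R$. Return $(r_1,\ldots,r_k)$.
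\end{algorithm}

\begin{algorithm}[Greedy]\label{greedy}
The input is a signed permutation $A$, a column $C'=(r_1,\ldots,r_k)$, and one of $\Gamma^l(k)$, $\Gamma^r(k)$. Examine the roots $(i,m)$ of this sequence in order. Select $(i,m)$, and replace $A$ with $A(i,m)$, in either of these cases:
\begin{enumerate}
\item[(i)] $(i,m)$ is the first root of $\Gamma^l(k)$, and $A,C'$ are blocked off at $k$;
\item[(ii)] $A(m)\in\oc{A(i)}{r_i}$, the pair $A(i,m),C'$ is not blocked off at $i$, and $A(i)$ is unbarred if $m=\bi$.
\end{enumerate}
Return the selected roots.
\end{algorithm}

Given sorted columns $R_1,\ldots,R_{2\lambda_1}$, the map $\mathit{mod\_ord}$ sets $C_1:=R_1$, and obtains $C_t$ from $C_{t-1}$ and $R_t$ by Algorithm~\ref{ord}. The map $\mathit{mod\_greedy}$ starts with $A$ equal to the identity, and runs Algorithm~\ref{greedy} on $C_t$ and $\Gamma_t$ for $t=1,2,\ldots$, carrying $A$ along.

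\begin{remark}
These are the definitions and algorithms of \cite{LS}, with misprinted indices corrected and the endpoints of arcs made explicit. The last condition in (ii) appears in the discussion in \cite[Section 4.2]{LS} but not in the pseudocode, and it cannot be dropped. Indeed, in type $B_2$, for $A=\ov1\,\ov2$ and $C'=(2)$, one would otherwise select $(1,\ov1)$, which does not label an edge.
\end{remark}

\begin{example}
In type $D_4$, let $A=\ov1\,\ov3\,2\,4$ and $R=\{1,4\}$. The choice $r_1=1$ is blocked off, so Algorithm~\ref{ord} returns $(4,1)$. On $\Gamma^l(2)$, Algorithm~\ref{greedy} then gives
$$\ov1\,\ov3\,2\,4\xrightarrow{(2,\ov3)}\ov1\,\ov2\,3\,4\xrightarrow{(2,\ov1)}2\,1\,3\,4\xrightarrow{(1,3)}3\,1\,2\,4\xrightarrow{(1,4)}4\,1\,2\,3.$$
\end{example}

\begin{theorem}\label{main}
In types $B_n$ and $D_n$, the map $\mathit{extend}\circ\mathit{split}$ is injective on $B^{\lambda'}$. If $B^{\lambda'}$ is identified with its image, then $\mathit{sfill}$ is a bijection $\mathcal{A}(\lambda)\to B^{\lambda'}$, with inverse
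$$\mathit{mod\_greedy}\circ\mathit{mod\_ord}\circ\mathit{extend}\circ\mathit{split}.$$
\end{theorem}

The proof occupies the next two sections.

\section{The path between adjacent columns}
A \emph{$k$-path} is a path in $\QBG$ whose labels form a subsequence of $\Gamma^l(k)$. In this section we prove the following.

\begin{theorem}\label{path}
Let $1\le k\le n$ and $u,z\in W$, and put $R=z[k]$. There is exactly one $k$-path from $u$ whose endpoint $v$ satisfies $v[k]=R$. Algorithm~\ref{ord}, applied to $u$ and $R$, returns $(v(1),\ldots,v(k))$. Algorithm~\ref{greedy}, applied to $u$, this column and $\Gamma^l(k)$, returns the labels of the path.
\end{theorem}

\subsection{Walks in type $D_n$}
A \emph{walk} is a sequence of signed permutations, of either parity, in which each step $w\to w(i,m)$ satisfies (E) and the labels form a subsequence of $\Gamma^l(k)$, both taken in type $D_n$. A final part of a walk is again a walk. Fix a walk from $u$ to $v$, and put $r_j:=v(j)$.

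We call the positions $1,\ldots,k$ \emph{rows}, and the positions $p$ with $|p|>k$ \emph{middle} positions. The steps with labels in $\Gamma^{ki}$ form \emph{round $i$}, so the rounds occur in the order $k,\ldots,1$. The vertices of a round include its first and last ones.

Consider a step $w\to w(i,m)$, with $a=w(i)$ and $c=w(m)$. We say that row $i$ \emph{moves} from $a$ to $c$ and \emph{passes} the letters of $\co ac$. The step is \emph{single} if $m$ is a middle position. Otherwise $m=\bj$ with $j<i$, and the step is \emph{double}. In a double step row $j$ also moves, from $\ov c$ to $\ov a$, and passes the letters of $\co{\ov c}{\ov a}$. Thus row $j$ passes $x$ if and only if $\ov x\in\oc ac$.

Condition (E) has the following consequences.
\begin{enumerate}
\item[(W1)] In a step $(i,m)$, row $i$ neither reaches nor passes a letter that stays in a position between $i$ and $m$.
\item[(W2)] After round $i$, no row passes $r_i$.
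\item[(W3)] Let $(i,\bj)$ be a double step starting at $w$. Then $r_i=\ov{w(j')}$ for some $j'\le j$. The positions $p\ne\bi$ with $i<p<\bj$ do not change in the rest of round $i$, and hold no letter of $\oc{w(i)}{r_i}$.
\end{enumerate}
Here (W1) restates (E). For (W2), note that $r_i$ and $\ov{r_i}$ stay in positions $i$ and $\bi$; apply (W1) to the former in every later step, and to the latter in every later double step. For (W3), note that the remaining labels of the round are of the form $(i,\ov{j'})$ with $j'\le j$, and apply (W1).

Let $\sigma_b(w)$ be the product of the signs of the letters in $w[k]\cap Z_b$.

\begin{definition}
A letter $b$ is an \emph{obstacle} for a signed permutation $w$ in row $j$ if
$$w(j)\in Z_b\setminus\{b\},\qquad Z_b\subseteq\pm w[j],\qquad\sigma_b(w)\ne\sigma_b(v).$$
\end{definition}

In this case $j$ is the last row of $w$ with an entry in $Z_b$, so it is determined by $w$ and $b$. Obstacles will be matched with blocked off columns in Lemma~\ref{match}.

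\begin{lemma}\label{sign}
Let $w$ be a vertex of round $i$, and let $b=r_i$. If $w(i)\in Z_b\subseteq\pm w[i]$ and row $i$ does not pass $b$ after $w$, then $\sigma_b(w)=\sigma_b(v)$.
\end{lemma}

\begin{proof}
After $w$, row $i$ moves forward inside $[\ov b,b]$, so none of its arcs $\oc ac$ contains $\ov b$. Together with (W2), this shows that no row passes $b$ after $w$. Hence no row leaves $Z_b$. The rows in $Z_b$ use up all its absolute values, so no other row enters it, and no middle position holds one of its letters. A step that moves a row in $Z_b$ is therefore double, and replaces two entries $a,\ov c\in Z_b$ with $c,\ov a$. This preserves $\sigma_b$.
\end{proof}

The next two lemmas describe when a walk fails to be greedy.

\begin{lemma}\label{skip}
Let $w$ be a vertex of round $i$ after which row $i$ does not pass $b=r_i$. Suppose that $(i,m)\in\Gamma^{ki}$ precedes all the labels used after $w$, and that $c:=w(m)\in\oc{w(i)}b$. Then $m\le n$, the last single step of round $i$ is $(i,\ov m)$, and $b$ is an obstacle for $w(i,m)$ in row $i$.
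\end{lemma}

\begin{proof}
Row $i$ has to reach or pass $c$. By (W1), the letter $c$ leaves position $m$ no later than that, which requires the step $(i,\ov m)$. Hence $m\le n$. This step moves row $i$ from some letter $a$ to $\ov c$, and $c,\ov c\in\oc ab$. Call these two letters $\ov e,e$, in the order in which they occur in $\oc ab$.

The step leaves $\ov a$ in position $m$ for the rest of the round, so $\ov a\notin[e,b]$ by (W1). Equivalently, $a\notin[\ov b,\ov e]$. Therefore $\ov b\in\oc a{\ov e}$, and
$$c,\ov c\in Z_b\subseteq\oc ab.$$

Suppose that the next step is $(i,\ov p)$ with $k<p<m$, and that it moves row $i$ to $f$. It leaves $c$ in position $p$ for the rest of the round, so $c\notin\oc fb$, and thus $f\in\oc eb$. Then $\ov f\in\co{\ov b}{\ov e}\subseteq\oo a{\ov c}$. But $\ov f$ stayed in position $p$ during the step $(i,\ov m)$, which contradicts (W1). So all later steps of the round are double. By (W3), either $b=\ov c$ or $b\in\pm w[i-1]$, and in both cases $b\ne c$.

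Just before the step $(i,\ov m)$, consider a letter of $Z_b\setminus\{c,\ov c\}$ in a position $p\le n$. We have $p\ne i$ because $a\notin Z_b$. If $p>i$, the letter would stay there while row $i$ travels over $\oc ab$, contradicting (W1). Hence $Z_b\setminus\{c,\ov c\}\subseteq\pm w[i-1]$.

Lemma~\ref{sign} now applies to the vertex $w'$ reached by $(i,\ov m)$, and gives $\sigma_b(w')=\sigma_b(v)$. The rows of $w(i,m)$ differ from those of $w'$ only in having $c$ in place of $\ov c$. Thus $b$ is an obstacle for $w(i,m)$ in row $i$.
\end{proof}

\begin{lemma}\label{over}
In round $i$, row $i$ can pass $r_i$ only if $i=k<n$, and only in the step $(k,k+1)$. This happens if and only if $r_k$ is an obstacle for $u$ in row $k$.
\end{lemma}

\begin{proof}
Let $w\to w'=w(i,m)$ be the last step of round $i$ in which row $i$ passes $b=r_i$. Then $w'(m)\in\oc{w'(i)}b$, so Lemma~\ref{skip} applies to $w'$ and $(i,m)$. It shows that $m\le n$, that no single step of the round follows $(i,\ov m)$, and that $b$ is an obstacle for $w'(i,m)=w$ in row $i$.

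From $w$ on, row $i$ passes every letter. If $m>i+1$, then position $i+1$ does not change in this part of the round, which contradicts (W1). So $m=i+1$, and this forces $i=k$ and $w=u$.

Conversely, if $r_k$ is an obstacle for $u$ in row $k$, then row $k$ passes it by Lemma~\ref{sign}.
\end{proof}

We turn to the moves that a row makes before its own round.

\begin{lemma}\label{shield}
Suppose that a double step $(i,\bj)$ moves row $i$ from $a$ to $c$. Let $y$ be the last vertex of round $i$, and let $x=r_g$, where $j\le g\le k$ and $g\ne i$. Then neither of the following holds:
\begin{enumerate}
\item row $j$ passes $x$ in this step;
\item $\ov a\in Z_x\subseteq\pm y[g-1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b=r_i$ and $X=[\ov b,x]$. Let $P$ consist of the middle positions and the rows $g,\ldots,k$ other than $i$. By (W3) and $y(j)=\ov a$, the set $y(P)$ is disjoint from $\co{\ov b}{\ov a}$. In case (1) we have $X\subseteq\co{\ov b}{\ov a}$, since $c\in\oc ab$ by Lemma~\ref{over}. In case (2) we have $X\subseteq\co{\ov b}{\ov a}\cup Z_x$, and $y(P)$ is disjoint from $Z_x$. In both cases, no position of $P$ holds a letter of $X$ at the vertex $y$.

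We claim that every step $(q,m)$ with $g\le q<i$ preserves this property. Such a step moves row $q\in P$ from some $d\notin X$ to some $f$. Position $m$ receives $d$, and $\ov q\notin P$, so only the positions $q$ and $\ov m$ need to be checked.
\begin{itemize}
\item Position $q$ receives $f$. If $f\in X$, then $m\notin P$, so the step is double. Also $\ov b\in\oc df$, so row $\ov m$ passes $b$.
\item Position $\ov m$ receives $\ov d$ in place of $\ov f$. If $\ov m\in P$ and $\ov d\in X$, then $d\in[\ov x,b]$ and $f\notin[\ov x,b]$, so row $q$ passes $b$.
\end{itemize}
Both conclusions contradict (W2), which proves the claim. As $g\in P$, it follows that $r_g\notin X$, which is absurd.
\end{proof}

\begin{proposition}\label{pass}
Let $j\le g\le k$.
\begin{enumerate}
\item If row $j$ passes $r_g$, then it does so only once, and $r_g$ is an obstacle for $u$ in row $j$.
\item If $g<k$, then $r_g$ is not an obstacle for $u$ in row $g$.
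\end{enumerate}
\end{proposition}

\begin{proof}
Put $x=r_g$.

(1) If row $j$ passes $x$ in round $j$, then $g=j$ by (W2), and Lemma~\ref{over} gives the claim. Otherwise, by Lemma~\ref{shield}(1), it can do so only in the step $w\to w'=w(g,\bj)$. This step moves row $g$ from $a$ to $c$, with $\ov x\in\oc ac$. Since row $g$ does not pass $x$ in a double step of its round, we have $c\in Z_x\subseteq\oc ax$. Now (W3) gives $Z_x\subseteq\pm w[j]$ and $w(j)=\ov c\ne x$. Lemma~\ref{sign} applies to $w'$, so
$$\sigma_x(w)=-\sigma_x(w')=-\sigma_x(v).$$
Hence $x$ is an obstacle for $w$ in row $j$.

It remains to see that the rows of $w$ with entries in $Z_x$ have not moved before. Among the rows before $g$, the earlier steps of round $g$ move only rows after $j$. If one of the rows in question moved in a round $i>g$, the last such move would contradict Lemma~\ref{shield}(2).

(2) Suppose that $x$ is an obstacle for $u$ in row $g$. Consider the first step of a round $i>g$ that moves a row with entry in $Z_x$. The new entry has the absolute value previously held by row $i$, so it lies outside $Z_x$. The row therefore passes $x$, which contradicts Lemma~\ref{shield}(1). So there is no such step, and $x$ is still an obstacle in row $g$ when round $g$ begins. This contradicts Lemmas~\ref{sign} and~\ref{over}.
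\end{proof}

\subsection{The algorithms in type $D_n$}
\begin{lemma}\label{match}
Let $b\in\{r_j,\ldots,r_k\}$, and let $w$ be a signed permutation that agrees with some vertex of the walk in rows $1,\ldots,j-1$. Then $b$ is an obstacle for $w$ in row $j$ if and only if $w$ and $(r_1,\ldots,r_{j-1},b)$ are blocked off at $j$.
\end{lemma}

\begin{proof}
Both conditions include $b\ne w(j)\in Z_b\subseteq\pm w[j]$, so assume this. Then $Z_b\not\subseteq\pm w[q]$ for $q<j$. Proposition~\ref{pass}(1), applied to the part of the walk after the given vertex, shows that $b\notin\co{w(q)}{r_q}$ for $q<j$.

Consider the arcs $[w(q),r_q]$ for $q<j$, together with $[w(j),b]$. None of them continues beyond $b$. So the $|Z_b|/2$ arcs that start in $Z_b$ stay in it, and their final letters use up its absolute values. This gives condition (2) of Definition~\ref{blocked}, and shows that the other arcs are disjoint from $Z_b$.

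An arc going from the sign of $\ov b$ to the sign of $b$ crosses the midpoint of $Z_b$, so it is one of the arcs in $Z_b$. No arc in $Z_b$ changes sign in the opposite direction. Hence condition (3) says precisely that $\sigma_b(w)\ne\sigma_b(v)$.
\end{proof}

\begin{proposition}\label{retrace}
The type $D_n$ algorithms, started from $u$ and $v[k]$, return the column $(r_1,\ldots,r_k)$ and the labels of the walk.
\end{proposition}

\begin{proof}
By Lemma~\ref{match}, we may read ``obstacle'' for ``blocked off'' in each test below.

Let $j<k$. Every letter of $\{r_j,\ldots,r_k\}$ in $\co{u(j)}{r_j}$ is passed by row $j$. By Proposition~\ref{pass}, these letters are obstacles for $u$ in row $j$, while $r_j$ is not. By induction on $j$, Algorithm~\ref{ord} chooses $r_j$.

Now suppose that Algorithm~\ref{greedy} has agreed with the walk before the root $(i,m)$, so that $A$ is a vertex of round $i$. If case (i) applies, the walk uses $(i,m)$ by Lemma~\ref{over}. Otherwise, the same lemma shows that row $i$ does not pass $r_i$ after $A$. If the walk uses $(i,m)$, then $A(m)\in\oc{A(i)}{r_i}$, and $r_i$ is not an obstacle for $A(i,m)$ in row $i$ by Lemma~\ref{sign}, so (ii) holds. If the walk does not use $(i,m)$, then (ii) fails by Lemma~\ref{skip}.
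\end{proof}

\subsection{Type $B_n$ and the proof of Theorem~\ref{path}}
\begin{proof}[Proof of Theorem~\ref{path}]
Choose a reflection order that begins with $\Gamma^l(k)$, and take the increasing path from $u$ to $z$ given by Theorem~\ref{shell}. The reflections outside $\Gamma^l(k)$ do not change the set $w[k]$. So the part of this path with labels in $\Gamma^l(k)$ ends at some $v$ with $v[k]=R$. This proves existence.

It remains to show that the algorithms retrace any such $k$-path, as this also gives uniqueness. In type $D_n$, this is Proposition~\ref{retrace}.

In type $B_n$, we \emph{unfold} the path: set $u(n+1):=n+1$, and replace each label $(i,\bi)$ with the two labels $(i,n+1),(i,\ov{n+1})$. This substitution turns $\Gamma^l(k)$ of type $B_n$ into $\Gamma^l(k)$ of type $D_{n+1}$. If position $n+1$ holds $\zeta\in\{n+1,\ov{n+1}\}$, the two new steps move row $i$ from $a$ to $\zeta$ and then to $\ov a$, leaving $\ov\zeta$ in position $n+1$. They satisfy (E) by Proposition~\ref{edges}(2). The other steps satisfy (E) by Proposition~\ref{edges}(1), with $n+1$ and $\ov{n+1}$ in the role of $0$. We obtain a walk of type $D_{n+1}$, to which Proposition~\ref{retrace} applies.

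For columns that avoid $n+1$ and $\ov{n+1}$, the two notions of being blocked off agree, because $n+1\in Z_b$ for every barred $b$. So Algorithm~\ref{ord} gives the right column, and Algorithm~\ref{greedy} decides correctly in case (i) and at every long root.

Finally, consider a root $(i,\bi)$ to which (i) does not apply, and put $a=A(i)$. If the path uses it, then both unfolded roots satisfy (ii). Hence $\zeta$ and $\ov a$ occur in this order in $\oc a{r_i}$, so $a$ is unbarred, and $(i,\bi)$ satisfies (ii). Conversely, suppose that $(i,\bi)$ satisfies (ii) but is not used. Then $\zeta\in\oc a{r_i}$. By Lemma~\ref{over}, we can apply Lemma~\ref{skip} with $m=n+1$. It shows that $(i,\ov{n+1})$ is used, a contradiction.
\end{proof}

\section{The image of the filling map}\label{sec:image}
\subsection{Extended split columns}
Let $L$ and $R$ be sets of $k<n$ letters, neither of which contains a pair $x,\ov x$.

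\begin{definition}
The pair $(L,R)$ is \emph{balanced} if $\pm L=\pm R$ and there is a function $h:\{0,\ldots,n\}\to\mathbb{Z}_{\ge0}$ such that:
\begin{enumerate}
\item $h(z)-h(z-1)=\mathbf{1}_L(z)-\mathbf{1}_R(z)$ for $z\in[n]$;
\item $h(z)=0$ for $z\in[n]\setminus\pm L$;
\item $h(0)$ is even, and in type $D_n$ so is $h(n)$.
\end{enumerate}
\end{definition}

We call $z\in[n]$ a \emph{rise} if $z\in L\setminus R$, a \emph{fall} if $z\in R\setminus L$, and \emph{vacant} if $z\notin\pm L$. There is a vacant letter because $k<n$, so $h$ is unique.

\begin{proposition}\label{columns}
The map $\mathit{extend}\circ\mathit{split}$ is a bijection from $B^{k,1}$ to the balanced pairs of $k$-element sets.
\end{proposition}

\begin{proof}
Definition~\ref{split} can be carried out by reading $z=n,\ldots,1$ with a counter, which starts at the number of zeros of $C$. If $z,\ov z\in C$, increase the counter; then $z$ is a fall of $(lC,rC)$. If $z,\ov z\notin C$ and the counter is positive, decrease it and take $z$ as the next $t_i$; then $z$ is a rise. The column can be split exactly when the counter ends at $0$. In that case its successive values $h_0(n),\ldots,h_0(0)$ show that $(lC,rC)$ is balanced, with $h_0(0)=0$.

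Conversely, a balanced pair $(L,R)$ whose function $h_0$ vanishes at $0$ arises in this way from exactly one column. This column consists of $L\cap R$, the letters $z,\ov z$ for each fall $z$, and $h_0(n)$ zeros.

Extension turns the first $e$ vacant letters $i_1<\cdots<i_e$ into falls, where $e$ is even. The result is balanced, with
$$h(z)=h_0(z)+\#\{s:i_s>z\}.$$
We recover $e$ as $h(0)$, and $i_s$ as the first point at which $h$ equals $e-s$.

Given any balanced pair, define $e$ and the $i_s$ by this rule. The $i_s$ are falls, and they precede all vacant letters. Making them vacant gives a balanced pair with the function $h_0(z)=h(z)-\min_{y\le z}h(y)$, which vanishes at $0$. The extension of this pair is the given one.
\end{proof}

\begin{example}
In type $B_6$, the column $(3,0,\ov3)\in B^{5,1}$ splits into $\{2,6,\ov3\}$ and $\{3,\ov6,\ov2\}$. Extension gives $L=\{2,6,\ov4,\ov3,\ov1\}$ and $R=\{1,3,4,\ov6,\ov2\}$, and $h$ takes the values $2,1,2,1,0,0,1$.
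\end{example}

\begin{proposition}\label{flow}
Consider a $k$-path from $u$ to $v$, where $k<n$, and let $L=u[k]$ and $R=v[k]$. All its labels lie in $\Gamma^r(k)$ if and only if $(L,R)$ is balanced.
\end{proposition}

\begin{proof}
For $x\in[\ov n]$, let $F(x)$ be the total number of times that the rows pass $x$. A step $(i,\bi)$ from $a$ to $\ov a$ passes $\co a{\ov a}$, so unfolding does not change these numbers. If $x^-$ is the predecessor of $x$ on the circle, then
\begin{equation}\label{cons}
F(x)-F(x^-)=\mathbf{1}_L(x)-\mathbf{1}_R(x).
\end{equation}

Suppose that all labels lie in $\Gamma^r(k)$. The middle positions never change, so $\pm L=\pm R$, and their letters are never passed, by Proposition~\ref{edges}. In a double step, the letter $\ov1$ is passed by both rows or by neither, and the same holds for $n$. A step $(i,\bi)$ starts from an unbarred letter, so it does not pass $\ov1$. Hence the function given by $h(0):=F(\ov1)$ and $h(z):=F(z)$ shows that $(L,R)$ is balanced.

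Conversely, let $(L,R)$ be balanced. Put $H(z):=h(z)$ and $H(\ov z):=h(z-1)$ for $z\in[n]$. Then $H$ vanishes outside $\pm L$, and it satisfies \eqref{cons} because $\pm L=\pm R$. So $F-H$ is constant.

We claim that $F(b)\le H(b)$ for $b=v(k)$. We may assume $F(b)>0$. Apply Proposition~\ref{pass}(1), after unfolding in type $B_n$. Since a letter is an obstacle for $u$ in at most one row, we get $F(b)=1$. We also get $Z_b\subseteq\pm L$, which forces $b$ to be unbarred in type $B_n$, and $\sigma_b(u)\ne\sigma_b(v)$. The last relation says that the total number of rises and falls in $Z_b$ is odd. So $H(b)$ has the parity of $h(0)+1$ if $b$ is unbarred, and that of $h(n)+1$ if $b$ is barred. In both cases $H(b)$ is odd, which proves the claim.

It follows that $F\le H$ everywhere, so no letter outside $\pm L$ is passed. The first label not in $\Gamma^r(k)$ would move a row to a letter outside $\pm L=\pm R$, and the row would later have to pass this letter. So there is no such label.
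\end{proof}

\subsection{The proof of Theorem~\ref{main}}
\begin{proof}[Proof of Theorem~\ref{main}]
Fix $u\in W$ and $k<n$. Every set of $k$ letters without a pair $x,\ov x$ is of the form $z[k]$ with $z\in W$. By Theorem~\ref{path}, each pair $(L,R)$ of such sets comes from exactly one pair of consecutive $k$-paths, from $u$ to $u'$ and from $u'$ to $u''$, with $u'[k]=L$ and $u''[k]=R$. By Propositions~\ref{columns} and~\ref{flow}, the second path has its labels in $\Gamma^r(k)$ exactly when $(L,R)$ is the extended split column of an element of $B^{k,1}$, and this element is unique. Applying this for $k=\lambda'_1,\lambda'_2,\ldots$ in turn shows that $\mathit{sfill}$ is a bijection onto $B^{\lambda'}$.

Let $J\in\mathcal{A}(\lambda)$. When the first input of Algorithm~\ref{ord} is the identity, the algorithm simply sorts $R$. Indeed, the $j$-th smallest letter of $R$ is at least $j$, and nothing is blocked off at $j<n$: condition (3) of Definition~\ref{blocked} fails for unbarred $b$, and condition (2) fails for barred $b$. This agrees with the choice of $C_1$ in $\mathit{mod\_ord}$. Theorem~\ref{path} now shows that $\mathit{mod\_ord}(\mathit{sfill}(J))=\mathit{fill}(J)$.

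The same theorem shows that Algorithm~\ref{greedy} recovers the part of $J$ in each $\Gamma^l(k)$. It also recovers the part in each $\Gamma^r(k)$, because deleting unselected roots from $\Gamma^l(k)$ does not affect the run. Hence $\mathit{mod\_greedy}(\mathit{fill}(J))=J$.
\end{proof}

\subsection{Spin columns}\label{sec:spin}
The KR crystal of the node $n$ is indexed by the spin columns \cite{KN}, which are the sets $z[n]$ for $z\in W$. The corresponding $\omega_n$-chain is $\Gamma^l(n)$. So the case $k=n$ of Theorem~\ref{path} gives the bijection and its inverse for such a factor, with no splitting or extension. The node $n-1$ of type $D_n$ reduces to the node $n$ by the diagram automorphism, which exchanges $n$ and $\ov n$ both as positions and as letters.

Since $u$ is arbitrary in Theorem~\ref{path}, spin and non-spin factors can be combined in any order, provided that Algorithm~\ref{ord} is applied to the current signed permutation. Theorem~\ref{main} thus extends to every dominant weight.

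\begin{thebibliography}{99}
\bibitem{BFP} F. Brenti, S. Fomin, and A. Postnikov. Mixed Bruhat operators and Yang-Baxter equations for Weyl groups. \emph{Int. Math. Res. Not.} 1999, no. 8, 419--441.

\bibitem{Bri} C. Briggs. \emph{On combinatorial models for Kirillov-Reshetikhin crystals of type $B$}. PhD thesis, State University of New York at Albany, 2017.

\bibitem{BLS} C. Briggs, C. Lenart, and A. Schultze. On combinatorial models for affine crystals. arXiv:2109.12199.

\bibitem{Ish} M. Ishii. Tableau models for semi-infinite Bruhat order and level-zero representations of quantum affine algebras. arXiv:2105.01518.

\bibitem{KN} M. Kashiwara and T. Nakashima. Crystal graphs for representations of the $q$-analogue of classical Lie algebras. \emph{J. Algebra} 165 (1994), 295--345.

\bibitem{Lec} C. Lecouvey. Schensted-type correspondences and plactic monoids for types $B_n$ and $D_n$. \emph{J. Algebraic Combin.} 18 (2003), 99--133. arXiv:math/0211444.

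\bibitem{Len} C. Lenart. From Macdonald polynomials to a charge statistic beyond type $A$. \emph{J. Combin. Theory Ser. A} 119 (2012), 683--712. arXiv:1106.3296.

\bibitem{LL} C. Lenart and A. Lubovsky. A generalization of the alcove model and its applications. \emph{J. Algebraic Combin.} 41 (2015), 751--783. arXiv:1112.2216.

\bibitem{LNSSS1} C. Lenart, S. Naito, D. Sagaki, A. Schilling, and M. Shimozono. A uniform model for Kirillov-Reshetikhin crystals I: Lifting the parabolic quantum Bruhat graph. \emph{Int. Math. Res. Not.} 2015. arXiv:1211.2042.

\bibitem{LNSSS2} C. Lenart, S. Naito, D. Sagaki, A. Schilling, and M. Shimozono. A uniform model for Kirillov-Reshetikhin crystals II. Alcove model, path model, and $P=X$. \emph{Int. Math. Res. Not.} 2017. arXiv:1402.2203.

\bibitem{LS} C. Lenart and A. Schultze. On combinatorial models for affine crystals (extended abstract). arXiv:1911.10957.
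\end{thebibliography}

\end{document}
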